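\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\la{\lambda}
\def\ka{\kappa}
\def\vp{\varphi}

\begin{document}
\title[The triangle maximal function]{On the optimal range of boundedness of the triangle maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bilinear maximal operator obtained by averaging over all rotations of a nondegenerate triangle in $\R^n$ and taking the supremum over its dilates. For $n\ge4$ we show that it maps $L^{p_1}\times L^{p_2}$ to $L^p$, where $1/p=1/p_1+1/p_2$, exactly when $p_1,p_2>n/(n-1)$.
\end{abstract}
\maketitle

\section*{Introduction}

By the theorems of Stein \cite{S} for $n\ge3$ and Bourgain \cite{B} for $n=2$, the spherical maximal function
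\[
S(f)(x)=\sup_{t>0}\frac1{\sigma(\Sp^{n-1})}\int_{\Sp^{n-1}}|f(x-t\theta)|\,d\sigma(\theta)
\]
is bounded on $L^p(\R^n)$ precisely when $p>\frac n{n-1}$. Spheres are the orbits of the orthogonal group, so $S$ dominates the maximal function of every radial probability measure. In particular $M\le S_\alpha\le S$, where $M$ is the Hardy--Littlewood maximal function and $S_\alpha$, $0<\alpha<1$, corresponds to the normalized kernel $(1-|y|^2)_+^{-\alpha}$. Dosidis and Grafakos \cite{DG} extended this chain to $m$-linear operators $M^m\le S^m_\alpha\le S^m$ and found the range of boundedness of $S_\alpha^m$. They used a slicing argument, as Jeong and Lee \cite{JL} had done for the bilinear spherical maximal function $S^2$.

In the bilinear setting the rotations of $\R^n$ act by $(y,z)\mapsto(Ry,Rz)$, and the unit sphere of $\R^{2n}$ is far from being a single orbit. A typical orbit has codimension three and consists of the congruent copies of a triangle with one vertex at the origin. For linearly independent $u,v\in\R^n$, normalized by $|u-v|=1$, we define
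\[
T_t(f,g)(x)=\int_{O(n)}f(x-tRu)\,g(x-tRv)\,dR,\qquad T(f,g)=\sup_{t>0}T_t(|f|,|g|),
\]
where $dR$ is the Haar probability measure. The averages behind $M^2$, $S_\alpha^2$ and $S^2$ are superpositions of such triangle averages, just as radial averages are superpositions of spherical ones.

The problem of determining the range of boundedness of $T$ goes back to Palsson and Sovine \cite{PS}. Stein's example shows that $p_1,p_2>\frac n{n-1}$ is necessary. Cook, Lyall and Magyar \cite{CLM} proved boundedness when $p_1,p_2>\frac{m}{m-1}\frac n{n-1}$, for any integer $2\le m\le n/2$. Sparse bounds were given in \cite{PS2}, the lacunary operator was treated by Borges and Foster \cite{BF}, and further maximal estimates are due to Iosevich, Palsson and Pham \cite{IPP}; see also the survey \cite{Bo}. As far as we know, the optimal range had not been found in any dimension.

We prove the following results.

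\begin{theorem}\label{t1}
Let $n\ge4$ and $\frac n{n-1}<q\le2$. There are $C,\eta>0$ such that for all Schwartz functions $f,g$,
\[
\Big\|\sup_{1\le t\le2}|T_t(f,g)|\Big\|_{L^1(\R^n)}\le C\|f\|_{L^q}\|g\|_{L^q}.
\]
If $\widehat f$ or $\widehat g$ vanishes on $\{|\xi|\le N\}$, where $N\ge1$, then $C$ can be replaced by $CN^{-\eta}$.
\end{theorem}

This single-scale estimate leads to our main result.

\begin{theorem}\label{t2}
Let $n\ge4$, $1\le p_1,p_2\le\infty$, and $\frac1p=\frac1{p_1}+\frac1{p_2}$. The inequality
\begin{equation}\label{main}
\|T(f,g)\|_{L^p(\R^n)}\le C\|f\|_{L^{p_1}(\R^n)}\|g\|_{L^{p_2}(\R^n)}
\end{equation}
holds for all Schwartz functions $f,g$ if and only if $p_1>\frac n{n-1}$ and $p_2>\frac n{n-1}$.
\end{theorem}

\begin{remark}
We do not settle the case $n=3$. For $n=2$ the statement is false. To see this, let $u-v=e_1$. Let $E$ be the union of the $C\delta\times C\delta^{1/2}$ rectangles with short side parallel to $u$ and centers $y_j=j\delta^{1/2}e_1$, $|j|\le\delta^{-1/2}$. Let $F$ be the $C\delta^{1/2}$-neighborhood of a long segment of the first axis. If $x=ae_1+t_0u$ with $|a|<1$ and $1<t_0<2$, choose $y_j$ nearest to $ae_1$ and $t=|x-y_j|/|u|$. Then $T_t(1_E,1_F)(x)\gtrsim\delta^{1/2}$. Since $|E|\approx\delta$ and $|F|\approx\delta^{1/2}$, \eqref{main} forces $2/p_1+1/p_2\le1$.
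\end{remark}

\begin{remark}
The analogous statement for three functions is also false. Let $n\ge6$ and take three circles of radius $1/\sqrt2$, centered at the origin and lying in mutually orthogonal planes. Every $x$ in a certain open set is a vertex of a regular unit tetrahedron with one vertex on each circle. Such tetrahedra with a given vertex form a manifold of dimension $3n-6$. Testing on the $\delta$-neighborhoods of the circles gives the necessary condition $\sum1/p_i\le\frac{3n-6}{n-1}$, and this number is less than $3\frac{n-1}n$.
\end{remark}

\begin{corollary}\label{C1}
Let $n\ge4$ and let $f,g$ be Borel functions in $L^q_{loc}(\R^n)$ for some $q>\frac n{n-1}$. For almost every $x$, the function $t\mapsto T_t(f,g)(x)$ is defined and continuous on $(0,\infty)$ and tends to $f(x)g(x)$ as $t\to0$.
\end{corollary}

\begin{corollary}\label{C2}
Let $n\ge4$ and let $\nu$ be a probability measure on $\R^{2n}$ which is invariant under $(y,z)\mapsto(Ry,Rz)$ and supported in a compact set of linearly independent pairs. Then the operator $\sup_{t>0}\int|f(x-ty)g(x-tz)|\,d\nu(y,z)$ satisfies \eqref{main} whenever $p_1,p_2>\frac n{n-1}$.
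\end{corollary}

We write $d\sigma$ for surface measure on a sphere. Constants in $\lesssim$ and $\approx$ may depend on $n$, on the exponents, and, locally uniformly, on the triangle.

To prove Theorem \ref{t1} we linearize the supremum and integrate out the vertex $x$. This leaves a kernel in the other two vertices $y,z$. We decompose each of the three distance relations in frequency, as is done for a single distance in work on Falconer's problem \cite{F}. Freezing $y$ or $z$ turns each piece into convolutions on spheres, which gives $L^2$ bounds for the rows and columns of the kernel. Schur's test then controls the part of the kernel that is large. When the side $yz$ has the highest frequency, we combine this with a dispersive $TT^*$ argument. Theorem \ref{t2} follows with the help of a martingale inequality of Burkholder \cite{Bu}.

\section*{The proof of Theorem \ref{t1}}

Let $Q_0=[0,1]^n$ and let $Q_0^*$ be a sufficiently large concentric cube. We will prove
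\begin{equation}\label{loc}
\int_{Q_0}\sup_{1\le t\le2}|T_t(f,g)|\,dx\lesssim\|f\|_{L^q(Q_0^*)}\|g\|_{L^q(Q_0^*)}
\end{equation}
and, when $f=\operatorname{div}V$ and $N\ge1$,
\begin{equation}\label{loc2}
\int_{Q_0}\sup_{1\le t\le2}|T_t(f,g)|\,dx\lesssim N^{-\eta}\big\||f|+N|V|\big\|_{L^q(Q_0^*)}\|g\|_{L^q(Q_0^*)}.
\end{equation}
The roles of $f$ and $g$ are symmetric. If $\widehat f$ vanishes on $\{|\xi|\le N\}$, one can take $\|V\|_{L^q}\lesssim N^{-1}\|f\|_{L^q}$. As $q\le2$, Theorem \ref{t1} follows by summing over the integer translates of $Q_0$.

\medskip\noindent\emph{The decomposition.}
Put $A=|u|^2$ and $B=|v|^2$. Fix a small $c_0>0$ depending on the triangle, a small $\varepsilon>0$ depending on $n$ and $q$, and a large integer $N_0$ depending on $n$ and $\varepsilon$. A \emph{bump} is a smooth function $a$ supported in $(-3c_0,3c_0)$. It is \emph{oscillating} if its moments of orders $0,\dots,N_0$ vanish. We write $a_\la=\la a(\la\,\cdot)$. Choose $\vp\in C_c^\infty(-c_0,c_0)$ with integral one and vanishing moments of orders $1,\dots,N_0$. Then $\psi=\vp-\vp_{1/2}$ is an oscillating bump.

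On linearly independent pairs, $(y,z)\mapsto(|y|^2,|z|^2,|y-z|^2)$ is a submersion whose fibers are the orbits of $O(n)$. Hence, as $\la\to\infty$,
\[
\iint f(y)g(z)\,\vp_\la(|x-y|^2-As)\,\vp_\la(|x-z|^2-Bs)\,\vp_\la(|y-z|^2-s)\,dy\,dz
\]
converges to a positive constant times $s^{n-3}T_{\sqrt s}(f,g)(x)$, uniformly for $x\in Q_0$ and $1\le s\le4$. To linearize, we let $s=s(x)\in[1,4]$ be measurable and integrate against a function $h$ supported in $Q_0$ with $|h|\le1$. All estimates will be uniform in $s$ and $h$.

We expand the limit as a telescoping series over dyadic $\la$. Any fixed number of its terms have bounded $C^1$ kernels, so we consider only large $\la$. Let $\mu_0$ be dyadic with $2\la^{1/2}\le\mu_0<4\la^{1/2}$. Then
\begin{align*}
\vp_\la^{\otimes3}-\vp_{\la/2}^{\otimes3}
={}&(\psi_\la\otimes\vp_\la+\vp_{\la/2}\otimes\psi_\la)\otimes\vp_\la\\
&+\sum_{\mu_0<\mu<\la}(\psi_\mu\otimes\vp_\mu+\vp_{\mu/2}\otimes\psi_\mu)\otimes\psi_\la+\vp_{\mu_0}\otimes\vp_{\mu_0}\otimes\psi_\la .
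\end{align*}
Inside the parentheses, write $\vp_\mu$ and $\vp_{\mu/2}$ as $\vp_{\la/\mu}+\sum_\ka\psi_\ka$, with $\mu=\la$ in the first line. Up to interchanging $(y,u)$ and $(z,v)$, we obtain $O(\log^2\la)$ kernels
\[
K(y,z)=\int h(x)\,a_\mu\big(|x-y|^2-As(x)\big)\,b_\ka\big(|x-z|^2-Bs(x)\big)\,c_\la\big(|y-z|^2-s(x)\big)\,dx ,
\]
supported in $Q_0^*\times Q_0^*$. Here $a,b,c\in\{\vp,\psi\}$,
\[
\la^{1/2}\le\mu\le\la,\qquad \la/\mu\le\ka\le\mu,
\]
and
\[
a=\psi\ \text{ unless }\mu\le4\la^{1/2},\qquad b=\psi\ \text{ unless }\ka\le16\la/\mu,\qquad c=\psi\ \text{ unless }\mu=\la .
\]

Set $L=\la^\varepsilon$. We write $X\lessapprox Y$ if $X\lesssim L^{C}Y$ with $C$ depending only on $n$. An error is \emph{negligible} if it can be made smaller than any prescribed power of $1/\la$, by taking $N_0$ or the number of integrations by parts large. The main estimate is the following.

\begin{prop}\label{key}
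For all measurable $E,F\subset Q_0^*$,
\[
\Big|\iint_{E\times F}K(y,z)\,dy\,dz\Big|\lessapprox\la^{1-n/4}(|E||F|)^{3/4}.
\]
\end{prop}

Its proof uses the classical $L^2$ smoothing of averages over subspheres of a sphere, in the following form.

\begin{prop}\label{sph}
Let $a$ be an oscillating bump, $o\in\R^n$, $\mu\ge1$ and $\mu^{-1}\lesssim\rho\lesssim1$. Let $I$ be an interval of length $O(1/\mu)$ and $J$ an interval of numbers comparable to $1$. Suppose that the angle between $x-o$ and $y-o$ stays away from $0$ and $\pi$ whenever $|y-o|=\rho$, $|x-o|\in J$, and $\operatorname{dist}(|x-y|^2,I)\le3c_0/\mu$. If $X\subset\{x:|x-o|\in J\}$, $|H|\le1$, and $\vartheta:X\to I$ is measurable, then
\[
\int_{|y-o|=\rho}\Big|\int_XH(x)\,a_\mu\big(|x-y|^2-\vartheta(x)\big)\,dx\Big|^2d\sigma(y)\lesssim\rho^{-1}\mu^{2-n}|J||X| .
\]
\end{prop}

\begin{proof}
Suppose that $\Lambda\gtrsim1$ and that $a_\Lambda(\cdot-\gamma)$ is supported in a fixed compact subset of $(-1,1)$. Then
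\begin{equation}\label{FH}
\Big\|\int_{\Sp^{n-1}}a_\Lambda(e\cdot\omega-\gamma)\,G(\omega)\,d\sigma(\omega)\Big\|_{L^2(d\sigma(e))}\lesssim\Lambda^{-\frac{n-2}2}\|G\|_{L^2(\Sp^{n-1})}.
\end{equation}
Indeed, by the Funk--Hecke formula the eigenvalues are, up to a constant, $\int a_\Lambda(\varsigma-\gamma)P_l(\varsigma)(1-\varsigma^2)^{(n-3)/2}d\varsigma$, where $P_l$ is the Gegenbauer polynomial with $P_l(1)=1$. On compact subsets of $(-1,1)$ one has $|P_l^{(i)}|\lesssim(1+l)^{i-(n-2)/2}$; see \cite{Sz}. We use this with $i=0$ if $l\ge\Lambda$. If $l<\Lambda$ we use the vanishing moments of $a$ and the bounds with $i\le n$.

The same estimate holds if $\gamma=\gamma(\omega)$ varies in an interval $[\gamma_0,\gamma_0+O(1/\Lambda)]$ of such values, by Minkowski's inequality and the identity
\begin{equation}\label{FTC}
a_\Lambda(\varsigma-\gamma(\omega))=a_\Lambda(\varsigma-\gamma_0)-\Lambda\int_{\gamma_0}^{\gamma(\omega)}(a')_\Lambda(\varsigma-\gamma)\,d\gamma .
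\end{equation}
Now write $x=o+r\omega$ and $y=o+\rho e$. For each $r\in J$ we obtain an operator of this kind with $\Lambda=2r\rho\mu$, multiplied by $(2r\rho)^{-1}$. The Cauchy--Schwarz inequality in $r$ gives the bound $\rho^{n-1}\rho^{-2}(\rho\mu)^{2-n}|J||X|$.
\end{proof}

\noindent\emph{Rows and columns.}
Let $\chi$ be a bump equal to $1$ on $[-2c_0,2c_0]$ and define
\begin{equation}\label{k}
k(y,z,r)=\int h(x)\,a_\mu\big(|x-y|^2-As(x)\big)\,b_\ka\big(|x-z|^2-Bs(x)\big)\,\chi_\mu\big(r-s(x)\big)\,dx .
\end{equation}
Let $k_j$ be the same function with $h$ replaced by $he^{-ij\mu s}$. Expanding $c_\la$ in a Fourier series of period $2\pi/\mu$ gives
\begin{equation}\label{FS}
K(y,z)=\sum_{j\in\mathbb Z}\gamma_j\,e^{ij\mu|y-z|^2}k_j(y,z,|y-z|^2),\qquad\gamma_j=\frac{\widehat c(j\mu/\la)}{2\pi}.
\end{equation}
Note that $|\gamma_j|\lesssim1$ and $\sum|\gamma_j|\lesssim\la/\mu$.

We only consider triples $(y,z,r)$ with $r\approx1$ and $\big||y-z|^2-r\big|\le c_0$. Let $X(y,z,r)$ be the set of $x$ at which the integrand in \eqref{k} is nonzero. For such $x$,
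\begin{equation}\label{supp}
|s(x)-r|+\big||x-y|^2-Ar\big|\lesssim c_0/\mu,\qquad\big||x-z|^2-Br\big|\lesssim c_0/\ka .
\end{equation}
So the angles of the triangle $xyz$ are close to those of the given triangle. We also have $|X(y,z,r)|\lesssim(\mu\ka)^{-1}$, whence
\begin{equation}\label{sup}
|k|\lesssim\mu^2\ka\,|X(y,z,r)|\lesssim\mu,\qquad|K|\lesssim\la .
\end{equation}
When a set $\Omega$ replaces $y$ or $z$ in $X(y,z,r)$, we mean the union over its points.

We apply Proposition \ref{sph} to $b_\ka$ with $o=y$ and $|J|\lesssim1/\mu$. If $b$ is oscillating and $\Omega$ lies on a sphere centered at $y$, this gives
\begin{equation}\label{row}
\int_\Omega|k(y,z,r)|^2d\sigma(z)\lesssim\mu^3\ka^{2-n}|X(y,\Omega,r)| .
\end{equation}
Next we apply it to $a_\mu$ with $o=z$ and $|J|\lesssim1/\ka$. If $a$ is oscillating and $\Omega$ lies on a sphere centered at $z$, this gives
\begin{equation}\label{col}
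\int_\Omega|k(y,z,r)|^2d\sigma(y)\lesssim\mu^{4-n}\ka\,|X(\Omega,z,r)| .
\end{equation}

We also need a volume estimate. Let $|y-z|=t\approx1$. Let $\mathcal B$ be a tube centered at $y$, with axis through $z$, of length $\rho\gtrapprox1/\mu$ and radius $\delta\lessapprox\rho$. Let $X_r$ be the set of $x\in Q_0$ such that, for some $y'\in\mathcal B$,
\[
|s(x)-r|+\big||x-y'|^2-Ar\big|\lessapprox1/\mu,\qquad\big||x-z|^2-Br\big|+\big||y'-z|^2-r\big|\lessapprox1/\ka .
\]
Then
\begin{equation}\label{vol}
\int_{|r-t^2|\lessapprox\rho}|X_r|\,dr\lessapprox\mu^{-1}\rho\,(\delta+\ka^{-1}).
\end{equation}
Indeed, each $x$ belongs to $X_r$ only for a set of $r$ of measure $\lessapprox1/\mu$, so it suffices to bound the measure of the union of the sets $X_r$. If $\rho\le1/\ka$, the union lies in a shell of thickness $\lessapprox\rho$ about $y$ and in a shell of thickness $\lessapprox1/\ka$ about $z$. If $\rho>1/\ka$, it lies in a shell of thickness $\lessapprox\rho$ about $z$, and the angle between $x-z$ and the axis of $\mathcal B$ is prescribed up to an error $\lessapprox\delta+1/\ka$. This proves \eqref{vol}.

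\begin{proof}[Proof of Proposition \ref{key} when $\la\le L^{10}\mu$]
Here $a=\psi$. Write $k(y,z)=k(y,z,|y-z|^2)$. By \eqref{FS} it suffices to show that
\begin{equation}\label{goal1}
\iint_{E\times F}|k(y,z)|\,dy\,dz\lessapprox\mu^{1-n/4}(|E||F|)^{3/4}.
\end{equation}
If $b=\vp$, then $\ka\lessapprox1$, and \eqref{row} still holds with $\lessapprox$ because of \eqref{sup}.

We first prove that
\begin{equation}\label{HS}
\iint|k(y,z)|^2dy\,dz\lessapprox\mu^{2-n}\ka .
\end{equation}
Integrating \eqref{col} in $r$ gives
\[
\int|k(y,z)|^2dy\lesssim\mu^{3-n}\ka\,\big|\{x\in Q_0:||x-z|^2-Bs(x)|\le1/\ka\}\big| .
\]
The integral of the right side in $z$ is $O(\mu^{3-n})$. This proves \eqref{HS} if $\ka\ge\mu/L^2$.

Suppose that $\ka<\mu/L^2$, and put $z=y+t\omega$ with $|\omega|=1$. The sets $Y_r=\{x\in Q_0:|s(x)-r|\le1/\mu\}$ satisfy $\int|Y_r|\,dr\le2/\mu$. Fix $t$ and remove the dependence of $s$ on $x$ in the first two bumps, as in \eqref{FTC}. Then $y\mapsto k(y,y+t\omega)$ becomes a superposition, of total mass $O(\mu)$, of functions $\int H(x)\beta_\omega(x-y)\,dx$. Here $|H|\le1_{Y_{t^2}}$, $H$ does not depend on $\omega$, and
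\[
\beta_\omega(x)=a_\mu(|x|^2-As)\,b_\ka(|x-t\omega|^2-Bs),
\]
with $s$ constant and with $a$ or $b$ possibly replaced by its derivative. By Plancherel's theorem, \eqref{HS} follows from
\begin{equation}\label{av}
\int_{\Sp^{n-1}}|\widehat{\beta_\omega}(\xi)|^2d\sigma(\omega)\lessapprox\mu^{1-n}\ka\qquad\text{for all }\xi .
\end{equation}
If $|\xi|\le\mu/L$, then $\widehat{\beta_\omega}(\xi)$ is negligible, by the vanishing moments of $a$ in the variable $|x|^2$. Let $|\xi|>\mu/L$, so that $|\xi|>L\ka$. Fix $|x|=\varrho\approx1$ and let $G(\theta)=b_\ka(|\varrho\theta-t\omega|^2-Bs)$ for $\theta\in\Sp^{n-1}$. By rotation invariance, averaging in $\omega$ is the same as averaging over the direction of $\xi$. By Bochner's formula, the average of $|\widehat{G\,d\sigma}(\varrho\xi)|^2$ is a constant multiple of
\[
\sum_{l\ge0}\|G_l\|_{L^2}^2\,|\varrho\xi|^{2-n}J_{l+\frac{n-2}2}(\varrho|\xi|)^2,
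\]
where $G_l$ is the component of $G$ in the spherical harmonics of degree $l$. The terms with $l>L^{1/2}\ka$ are negligible, since $G$ is smooth at scale $1/\ka$. For the other terms we use $\|G\|_{L^2}^2\lesssim\ka$ and the standard bound $|J_\nu(w)|\lesssim w^{-1/2}$ for $w\ge2\nu$. So the sum is $O(\ka|\xi|^{1-n})$ up to a negligible error. Minkowski's inequality in $\varrho$ gives \eqref{av}.

Now let $\phi\ge0$ be smooth, compactly supported, and equal to $1$ on $[-1,1]$. Set
\[
m(y,r)=\int_{Y_r}\phi_\mu(|x-y|^2-Ar)\,dx .
\]
Then $\mu|X(y,\Omega,r)|\le m(y,r)\lesssim1$ for every $\Omega$. On the set where $m(y,|y-z|^2)\le\ka^{-3/2}$ we have $|k|\lesssim\mu\ka^{-1/2}$, by \eqref{sup}. By \eqref{HS}, the integral of $|k|^4$ over this set is $\lessapprox\mu^{4-n}$. H\"older's inequality shows that its contribution satisfies \eqref{goal1}.

It remains to treat the set where $\alpha\le m(y,|y-z|^2)<2\alpha$, for a dyadic $\alpha$ with $\ka^{-3/2}\lesssim\alpha\lesssim1$. Let $m=\sum_\rho m_\rho$ be a Littlewood--Paley decomposition in $y$. Here $\rho\le1$ is dyadic, $m_\rho$ has frequencies $\approx1/\rho$, and $m_1$ has frequencies $\lesssim1$. The terms with $\rho<1/(L\mu)$ have a negligible sum. Hence, at each point of our set, $|m_\rho|\ge\alpha/L$ for one of the $O(\log\la)$ remaining values of $\rho$. Fix such a $\rho$.

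The decay of the Fourier transform of the sphere gives $\|m_\rho(\cdot,r)\|_{L^2}^2\lesssim\rho^{n-1}|Y_r|$. We also have $\|m_\rho(\cdot,r)\|_{L^1}\lesssim|Y_r|$. For a dyadic cube $Q$ of side $\rho$ put
\[
I_Q=\{r:\ \sup\nolimits_{y\in Q}|m_\rho(y,r)|\ge\alpha/L\}.
\]
Since $m_\rho$ is band limited, $\rho^n\sum_Q\sup_Q|m_\rho(\cdot,r)|^i\lesssim\|m_\rho(\cdot,r)\|_{L^i}^i$ for $i=1,2$. Chebyshev's inequality gives
\begin{equation}\label{IQ}
\sum_Q|I_Q|\lessapprox(\mu\alpha\rho)^{-1}\min(\alpha^{-1},\rho^{1-n}).
\end{equation}
For $y\in Q$, let $\mathcal N(y,z)$ equal $|k(y,z)|^2$ if $|y-z|^2\in I_Q$ and $m(y,|y-z|^2)<2\alpha$, and let it be zero otherwise. By \eqref{row}, and by \eqref{col} and \eqref{vol} with $\delta\approx\rho$,
\[
\int\mathcal N(y,z)\,dz\lessapprox\mu^2\ka^{2-n}\alpha|I_Q|\quad(y\in Q),\qquad\int_Q\mathcal N(y,z)\,dy\lessapprox\mu^{3-n}\rho(1+\ka\rho).
\]
The Cauchy--Schwarz inequality and \eqref{IQ} show that the operator with kernel $\mathcal N$ satisfies
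\begin{align*}
\|\mathcal N\|_{L^2\to L^2}^2&\le\sup_z\int\mathcal N(y,z)\int\mathcal N(y,z')\,dz'\,dy\\
&\lessapprox\mu^{4-n}\ka^{2-n}(1+\ka\rho)\min(\alpha^{-1},\rho^{1-n})\\
&\le\mu^{4-n}\big(\ka^{2-n}\alpha^{-1}+\ka^{3-n}\alpha^{-\frac{n-2}{n-1}}\big)\lesssim\mu^{4-n}.
\end{align*}
The last step uses $\alpha\gtrsim\ka^{-3/2}$ and $n\ge4$. Consequently
\[
\iint_{E\times F}\mathcal N^{1/2}\le(|E||F|)^{1/2}\Big(\iint_{E\times F}\mathcal N\Big)^{1/2}\lessapprox\mu^{1-n/4}(|E||F|)^{3/4}.
\]
Summing over $\alpha$ and $\rho$ proves \eqref{goal1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} when $\la>L^{10}\mu$]
Here $c=\psi$ and $\ka>L^{10}$. The terms of \eqref{FS} with $|j|\mu\notin[\la/L,\la L]$ have a negligible sum, and we discard them.

\smallskip
\emph{Step 1: large values.} Tile the $(y,z,r)$-space by cells of side $1/\mu$ in $y$ and $r$ and of side $1/\ka$ in $z$. Take an associated smooth nonnegative partition of unity. Given $\beta>0$, let $k_j^\sharp$ be $k_j$ times the sum of those members of the partition on whose support $|k_j|$ exceeds $\beta$ somewhere. Then $|k_j-k_j^\sharp|\le\beta$. Define $K^\sharp$ by \eqref{FS} with $k_j^\sharp$ in place of $k_j$. We will show that
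\begin{equation}\label{goal2}
\|K^\sharp\|_{L^2\to L^2}\lessapprox\beta^{-1}\mu\la^{1-n/2}.
\end{equation}
It follows that
\[
\Big|\iint_{E\times F}K\Big|\lessapprox\beta\frac\la\mu|E||F|+\beta^{-1}\mu\la^{1-n/2}(|E||F|)^{1/2},
\]
and optimizing in $\beta$ proves the proposition. In \eqref{goal2} we may assume that $\beta\lesssim\mu$, since otherwise $K^\sharp=0$. Negligible errors can therefore be ignored.

\smallskip
\emph{Step 2: frequency localization.} Choose $\zeta\in C_c^\infty(\R^n)$ whose integer translates sum to one. For $\xi\in\mu\mathbb Z^n$, let $K_\xi$ be obtained by multiplying the $j$th term of $K^\sharp$ by $\zeta(2j(z-y)-\xi/\mu)$. Then $K^\sharp=\sum_\xi K_\xi$. Each derivative of this cutoff costs $O(|j|)=O(L\ka)$.

On the support of the cutoff, the phase $j\mu|y-z|^2-\xi\cdot(z-y)$ has gradient $O(\mu)$ and Hessian $O(L\la)=O(L\mu^2)$. Hence each derivative of $e^{-i\xi\cdot(z-y)}K_\xi(y,z)$ costs $O(L\mu)$. So the Fourier transform of $K_\xi$ is negligible outside the ball of radius $L^2\mu$ about $(-\xi,\xi)$. By Plancherel's theorem it suffices to prove \eqref{goal2} for a single $K_\xi$.

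On the support of $K_\xi$, the direction of $z-y$ is within $O(L\mu/\la)$ of $\pm\xi/|\xi|$. Moreover, for a given $r=|y-z|^2$, only the $O(1)$ indices $j$ with
\begin{equation}\label{j}
\big|2|j|\mu\sqrt r-|\xi|\big|\le C\mu
\end{equation}
contribute. If $\mu\le4\la^{1/2}$, then \eqref{sup} and Schur's test give $\|K_\xi\|_{L^2\to L^2}\lessapprox\mu(\mu/\la)^{n-1}\approx\la^{1-n/2}$, which suffices. From now on $a=\psi$.

\smallskip
\emph{Step 3: a majorant.} Let $k_j^*(y,z,r)$ be the supremum of $|k_j|$ over the box
\begin{equation}\label{box}
|\tilde y-y|\le L^4/\mu,\qquad|\tilde z-z|\le L^4/\ka,\qquad|\tilde r-r|\le L^4/\mu .
\end{equation}
On the concentric half of this box, $|k_j^\sharp|\le\beta^{-1}k_j^*(y,z,r)^2$. Let $W(y,z,r)$ be the sum of $k_j^*(y,z,r)^2$ over the indices satisfying \eqref{j} with $2C$ in place of $C$.

By the Sobolev inequality, $(k_j^*)^2$ is $\lessapprox$ a sum of averages of $|\tilde k|^2$ over the double of the box. Here $\tilde k$ runs over boundedly many functions of the form \eqref{k}, in which the bumps are replaced by derivatives of themselves and $he^{-ij\mu s}$ is multiplied by a monomial. Derivatives of oscillating bumps are oscillating. The translations in \eqref{box} have size at most $L^{-6}$, so they preserve the nondegeneracy of the triangles. Thus the estimates proved for $k$ apply to $\tilde k$.

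Fix $y$ and $t\approx1$. Cover the directions allowed in Step 2 by boundedly overlapping caps $\tau$ of radius $1/\ka$ and centers $e_\tau$, and put $z_\tau=y+te_\tau$. We claim that
\begin{equation}\label{rowW}
\sum_\tau W(y,z_\tau,t^2)\lessapprox\ka\mu^3/\la .
\end{equation}
If $b=\vp$, then $\ka\approx\la/\mu$, there are $\lessapprox1$ caps, and \eqref{rowW} follows from \eqref{sup}. Suppose that $b=\psi$, and fix $\tilde y,\tilde r$. The sum of the averages in $\tilde z$ is $\lessapprox\ka^n$ times the integral of $|\tilde k|^2$ over the union of the corresponding balls. Foliate this union by spheres centered at $\tilde y$. Their radii lie in an interval of length $\lessapprox1/\ka$, and we apply \eqref{row} on each of them. By \eqref{supp} and $1/\ka\le\mu/\la$, the relevant $x$ lie in a shell of thickness $O(1/\mu)$ and in one of two slabs of width $\lessapprox\mu/\la$ orthogonal to $\xi$. They form a set of measure $\lessapprox1/\la$. The resulting bound is $\ka^{n-1}\mu^3\ka^{2-n}/\la$, which is \eqref{rowW}.

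\smallskip
\emph{Step 4: collinearity.} By Schur's test,
\[
\|K_\xi\|_{L^2\to L^2}^2\le\sup_y\int\Big|\int K_\xi(y,z)\overline{K_\xi(y',z)}\,dz\Big|\,dy' .
\]
Write $z=y+t\omega$ and $y'=y-\rho e$, where $\omega,e$ are unit vectors forming an angle $\theta$. Then $|y'-z|^2=t^2+\rho^2+2t\rho\cos\theta$. Fix $t$ and the indices $j,j'$ of the two kernels, and use $\cos\theta$ as the variable along each meridian with pole $e$. The phase is linear in this variable, with slope $\gtrsim\la\rho/L$ in absolute value. Each derivative of the amplitude, including the surface measure, costs
\[
O\big(L\ka/\sin\theta+\mu\rho+1/\sin^2\theta\big).
\]
After a smooth cutoff, repeated integration by parts shows that only the region
\begin{equation}\label{coll}
\sin\theta\le2L^3\Big(\frac\ka{\la\rho}+\frac1{(\la\rho)^{1/2}}\Big)
\end{equation}
can make a nonnegligible contribution. In this region we take absolute values.

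Put $\ell=\ka^2/\la$. We claim that for each $y$, $t$ and $\tau$,
\begin{equation}\label{colW}
\int_\tau\int_{\{y':\ \eqref{coll}\text{ holds}\}}|K_\xi(y',y+t\omega)|\,dy'\,d\sigma(\omega)\lessapprox\beta^{-1}\ka^{1-n}\mu^{3-n}\ell .
\end{equation}
For $\omega\in\tau$ we have $|K_\xi(y,y+t\omega)|\lesssim\beta^{-1}W(y,z_\tau,t^2)$. Thus \eqref{rowW} and \eqref{colW} give
\[
\|K_\xi\|_{L^2\to L^2}^2\lessapprox\beta^{-2}\,\frac{\ka\mu^3}\la\,\ka^{1-n}\mu^{3-n}\ell=\beta^{-2}\mu^2\la^{2-n}\Big(\frac{\mu\ka}\la\Big)^{4-n}.
\]
Since $\mu\ka\ge\la$ and $n\ge4$, this is \eqref{goal2}.

\smallskip
\emph{Step 5: the proof of \eqref{colW}.} Note that $\ell\ge\ka/\mu$. Consider first the range $\rho\le\ell$, and fix $z=y+t\omega$. By \eqref{coll}, $y'$ lies in a tube $\mathcal B$ centered at $y$, with axis through $z$, of length $\approx\min(\ell,1)$ and radius $4L^3\ka/\la$. For each translation in the double of \eqref{box}, apply Proposition \ref{sph} with $|J|\lesssim L^4/\ka$ and with center $z$, translated together with $y'$. This gives
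\[
\int_{\mathcal B\cap\{|y'-z|^2=r\}}W(y',z,r)\,d\sigma(y')\lessapprox\mu^{4-n}\ka|X_r| .
\]
By \eqref{vol},
\[
\int_{\mathcal B}|K_\xi(y',z)|\,dy'\lessapprox\beta^{-1}\mu^{3-n}\ka\min(\ell,1)\Big(\frac\ka\la+\frac1\ka\Big)\lesssim\beta^{-1}\mu^{3-n}\ell .
\]
Integration over $\tau$ gives the bound in \eqref{colW}.

Next consider a dyadic range $|y-y'|\approx\rho_0$ with $\ell\le\rho_0\lesssim1$. We now allow $\rho$ to have either sign, so that $e\cdot\omega\ge0$. Then \eqref{coll} gives
\[
|\omega-e|\lesssim L^3(\la\rho_0)^{-1/2}\le L^3/\ka,\qquad|y'-z|^2=(t+\rho)^2+O(L^6/\la).
\]
Hence $e$ lies in a cap $\tau^*$ of radius $O(L^3/\ka)$ about $e_\tau$. With $r=(t+\rho)^2$ we have $|K_\xi(y',z)|\lesssim\beta^{-1}W(y',z_\tau,r)$, and only $r\approx1$ contributes. Integrating first in $\omega$, we bound the contribution of this range by
\begin{equation}\label{far}
\lessapprox\beta^{-1}(\la\rho_0)^{-\frac{n-1}2}\int_{|\rho|\approx\rho_0}\int_{\tau^*}W(y-\rho e,z_\tau,r)\,|\rho|^{n-1}d\sigma(e)\,d\rho .
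\end{equation}

The inner integral is over part of the sphere of radius $|\rho|$ about $y$. For the points $x$ that contribute to it, \eqref{supp} gives
\[
|x-y'|^2=Ar+O(L^4/\mu),\qquad e\cdot(x-y')=\tfrac12(A+1-B)(t+\rho)+O(L^4/\ka).
\]
We have $|x-y|^2=|x-y'|^2-2\rho\,e\cdot(x-y')+\rho^2$ and $\rho_0\ge\ka/\mu$. So $|x-y|$ lies in an interval $J$ of length $O(L^4\rho_0/\ka)$. The conditions on $|x-y|$ and $|x-y'|$ determine the cosine of the angle between $x-y$ and $e$ up to $O(L^4/\ka)$. This angle stays away from $0$ and $\pi$, because $x$ is at distance $\approx1$ from the line through $y$ and $y'$.

We may therefore apply Proposition \ref{sph} with radius $|\rho|$ and with center $y$, again translated together with $y'$. The inner integral in \eqref{far} is
\[
\lessapprox\mu^2\ka^2\cdot\rho_0^{-1}\mu^{2-n}\cdot\frac{\rho_0}\ka\,|X_r|=\mu^{4-n}\ka|X_r| .
\]
Here $X_r$ corresponds to $z_\tau$ and to a tube of length $\approx\rho_0$ and radius $\lessapprox\rho_0/\ka$. By \eqref{vol}, the expression \eqref{far} is
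\[
\lessapprox\beta^{-1}(\la\rho_0)^{-\frac{n-1}2}\mu^{3-n}\rho_0=\beta^{-1}\ka^{1-n}\mu^{3-n}\ell\,(\ell/\rho_0)^{\frac{n-3}2}.
\]
Summing over $\rho_0$ proves \eqref{colW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $E,F\subset Q_0^*$. By \eqref{sup}, $|\iint_{E\times F}K|\lesssim\la|E||F|$. The geometric mean of this bound and Proposition \ref{key}, with weight $4/n$ on the latter, is
\[
\Big|\iint_{E\times F}K\Big|\lessapprox(|E||F|)^{1-1/n}.
\]
We also have $|\iint_{E\times F}K|\lessapprox\la^{-1/2}$. If $\mu=\la$, this follows from \eqref{FS} and \eqref{HS}. Otherwise $c=\psi$, and it follows from \eqref{FH} after fixing $x$, $|x-y|$ and $|x-z|$.

Choose $q_0$ with $\frac n{n-1}<q_0<q$. If $\varepsilon$ is small, a second geometric mean gives $|\iint_{E\times F}K|\lesssim\la^{-2\eta_0}(|E||F|)^{1/q_0}$ for some $\eta_0>0$. Let $K_\la$ be the sum of the $O(\log^2\la)$ kernels that belong to $\la$. Integrating over level sets and using $L^q(Q_0^*)\subset L^{q_0,1}(Q_0^*)$, we obtain
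\[
\Big|\iint K_\la(y,z)f(y)g(z)\,dy\,dz\Big|\lesssim\la^{-\eta_0}\|f\|_{L^q(Q_0^*)}\|g\|_{L^q(Q_0^*)}.
\]
Summation in $\la$ gives \eqref{loc}. If $f=\operatorname{div}V$, we may also integrate by parts in $y$ and use $|\nabla K_\la|\lesssim\la^4$. Since $\sum_\la\min(\la^{-\eta_0},\la^4/N)\lesssim N^{-\eta}$ for some $\eta>0$, we obtain \eqref{loc2}.
\end{proof}

\section*{The proof of Theorem \ref{t2}}

Let $\mathbb E_l$ denote conditional expectation with respect to the dyadic cubes of side $2^{-l}$. We use the following inequality of Burkholder \cite{Bu}: if $F_l\ge0$ are locally integrable and $0<p<1$, then
\begin{equation}\label{Bur}
\int\Big(\sum_lF_l\Big)^pdx\le2\int\Big(\sum_l\mathbb E_lF_l\Big)^pdx .
\end{equation}
We recall its short proof. Put $H_l=\sum_{i\le l}\mathbb E_iF_i$ and $H=\sup_lH_l$. For $\alpha>0$,
\[
\min\Big(\sum_lF_l,\alpha\Big)\le\sum_lF_l1_{\{H_l\le\alpha\}}+\alpha1_{\{H>\alpha\}}.
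\]
After integration, each $F_l$ on the right can be replaced by $\mathbb E_lF_l$. So the integral of the left side is at most $2\int\min(H,\alpha)\,dx$. Integrating against $\alpha^{p-2}d\alpha$ gives \eqref{Bur}.

\begin{proof}[Proof of Theorem \ref{t2}]
We begin with $p_1=p_2=p_0$, where $\frac n{n-1}<p_0<2$. Fix $q$ with $\frac n{n-1}<q<p_0$. Let $P_l$ be a smooth projection to frequencies $\lesssim2^l$, and let $D_l=P_l-P_{l-1}$. If $2^{-l}\le t\le2^{1-l}$, then $|P_lf(x-tRu)|\lesssim M(f)(x)\le S(f)(x)$, and similarly for $g$. Therefore
\[
\sup_{t>0}|T_t(f,g)|\lesssim S(f)S(g)+\sum_{i,i'\ge1}\sum_{l\in\mathbb Z}F_l^{i,i'},
\]
where
\[
F_l^{i,i'}=\sup_{2^{-l}\le t\le2^{1-l}}|T_t(D_{l+i}f,D_{l+i'}g)| .
\]
Stein's theorem bounds the first term.

We have $D_lf=\operatorname{div}(\nabla\Delta^{-1}D_lf)$. Put $\tilde f_l=|D_lf|+2^l|\nabla\Delta^{-1}D_lf|$, and define $\tilde g_l$ in the same way. Rescaling \eqref{loc2} and its symmetric counterpart gives
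\[
\mathbb E_lF_l^{i,i'}\lesssim2^{-\eta\max(i,i')}M(\tilde f_{l+i}^{\,q})^{1/q}M(\tilde g_{l+i'}^{\,q})^{1/q}.
\]
Since $q<p_0<2$, the Fefferman--Stein and Littlewood--Paley inequalities (see \cite{G}) yield
\[
\Big\|\Big(\sum_lM(\tilde f_l^{\,q})^{2/q}\Big)^{1/2}\Big\|_{L^{p_0}}\lesssim\|f\|_{L^{p_0}} .
\]
By \eqref{Bur} with $p=p_0/2$, followed by the Cauchy--Schwarz inequality in $l$ and in $x$,
\[
\Big\|\sum_lF_l^{i,i'}\Big\|_{L^{p_0/2}}\lesssim2^{-\eta\max(i,i')}\|f\|_{L^{p_0}}\|g\|_{L^{p_0}} .
\]
Summing in $i,i'$ proves \eqref{main} for nonnegative $f,g\in C_c^\infty$. By monotone convergence it holds for nonnegative lower semicontinuous functions.

Now let $\frac n{n-1}<p_1\le p_2\le\infty$; the case $p_2\le p_1$ is symmetric. If $p_2=\infty$, we use $T(f,g)\le\|g\|_{L^\infty}S(f)$. Otherwise choose $p_0$ as above with $p_0\le p_1$, and put $f_0=|f|^{p_1/p_0}$ and $g_0=|g|^{p_2/p_0}$. H\"older's inequality on $O(n)$ gives
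\[
T(f,g)\le T(f_0,g_0)^{\frac{p_0}{p_2}}\,S(f_0)^{\frac{p_0}{p_1}-\frac{p_0}{p_2}} .
\]
Then \eqref{main} follows from the diagonal case, Stein's theorem, and H\"older's inequality on $\R^n$.

Finally we prove necessity. Suppose that $p_1\le\frac n{n-1}$. Let $g\in C_c^\infty$ equal $1$ on a large ball, and let
\[
f(y)=|y|^{1-n}\big(\log\tfrac1{|y|}\big)^{-1}1_{\{|y|<1/2\}} .
\]
Then $f\in L^{p_1}$, but its integral over every sphere through the origin is infinite. Hence $T(f,g)(x)=\infty$ when $|u|\le|x|\le2|u|$. Approximating $f$ from below by smooth functions shows that \eqref{main} fails. The same argument applies to $p_2$.
\end{proof}

\section*{The proofs of Corollaries \ref{C1} and \ref{C2}}

\begin{proof}[Proof of Corollary \ref{C1}]
It suffices to consider $x$ and $t$ in bounded sets. So we may assume that $f,g\in L^{p_0}(\R^n)$ with $\frac n{n-1}<p_0<2$. The absolute value of a Borel function in $L^{p_0}$ is dominated everywhere by lower semicontinuous functions whose norms are arbitrarily close to its own. Thus \eqref{main} holds for Borel functions, if the left side is interpreted as an upper integral.

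Choose $f_i,g_i\in C_c^\infty$ with $\|f-f_i\|_{L^{p_0}}+\|g-g_i\|_{L^{p_0}}\le2^{-i}$. For almost every $x$ we have $T(f,g)(x)<\infty$, $f_i(x)g_i(x)\to f(x)g(x)$, and
\[
\sup_{t>0}|T_t(f,g)(x)-T_t(f_i,g_i)(x)|\le T(f-f_i,g)(x)+T(f_i,g-g_i)(x)\to0 .
\]
Each function $t\mapsto T_t(f_i,g_i)(x)$ is continuous on $[0,\infty)$ and equals $f_i(x)g_i(x)$ at $t=0$. Both assertions follow from the uniform convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By invariance, the average against $\nu$ is the integral of the triangle averages associated with $(u,v)$ with respect to $d\nu(u,v)$. After rescaling by $|u-v|\approx1$, the estimates \eqref{loc} and \eqref{loc2} hold uniformly on the support of $\nu$. They are $L^1$ estimates, so they can be integrated against $d\nu$. The two marginals of $\nu$ are radial probability measures with compact support, so their maximal functions are dominated by $S$. These are the only properties used to prove sufficiency in Theorem \ref{t2}.
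\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} T. Borges, \emph{Survey on bilinear spherical averages and associated maximal operators}, J. Geom. Anal. \textbf{36} (2026), Paper No. 94.

\bibitem{BF} T. Borges and B. Foster, \emph{Bounds for lacunary bilinear spherical and triangle maximal functions}, J. Fourier Anal. Appl. \textbf{30} (2024), Paper No. 55.

\bibitem{B} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CLM} B. Cook, N. Lyall, and \'A. Magyar, \emph{Multilinear maximal operators associated to simplices}, J. Lond. Math. Soc. \textbf{104} (2021).

\bibitem{DG} G. Dosidis and L. Grafakos, \emph{On families between the Hardy--Littlewood and spherical maximal functions}, Ark. Mat. \textbf{59} (2021); arXiv:2005.02437.

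\bibitem{F} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

\bibitem{G} L. Grafakos, \emph{Classical Fourier Analysis}, third edition, Springer, New York, 2014.

\bibitem{IPP} A. Iosevich, E. A. Palsson, and M.-Q. Pham, \emph{Asymmetric $L^p$-improving and maximal estimates for the triangle averaging operator}, arXiv:2610.42061.

\bibitem{JL} E. Jeong and S. Lee, \emph{Maximal estimates for the bilinear spherical averages and the bilinear Bochner--Riesz operators}, J. Funct. Anal. \textbf{279} (2020).

\bibitem{PS} E. A. Palsson and S. R. Sovine, \emph{The triangle averaging operator}, J. Funct. Anal. \textbf{279} (2020).

\bibitem{PS2} E. A. Palsson and S. R. Sovine, \emph{Sparse bounds for maximal triangle and bilinear spherical averaging operators}, arXiv preprint (2021).

\bibitem{S} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

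\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, fourth edition, Amer. Math. Soc., Providence, RI, 1975.

\end{thebibliography}
\end{document}
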